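\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\caK}{\mathcal K}
\newcommand{\caL}{\mathcal L}
\newcommand{\caS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
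\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bE}{\mathbf E}
\newcommand{\bSp}{\mathbf{Sp}}
\newcommand{\bCat}{\mathbf{Cat}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Catx}{\mathrm{Cat}^{\mathrm{ex}}_\infty}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm p}_\infty}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\Cmon}{\mathrm{Cmon}}
\newcommand{\K}{\mathrm K}
\newcommand{\LL}{\mathrm L}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\KKR}{\mathbb{KR}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\grp}{\mathrm{grp}}

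\title{Norms on real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that real $K$-theory is compatible with Hill--Hopkins--Ravenel norms. Direct sum real $K$-theory, real $K$-theory of Poincar\'e $\infty$-categories and its Karoubi-localising version refine uniquely to lax $C_2$-symmetric monoidal functors, and each refinement is initial among functors of its kind. It follows that real $K$-theory takes normed $C_2$-ring spectra to normed $C_2$-ring spectra. For these, and for all symmetric monoidal stable $\infty$-categories with duality, we obtain a natural map of $\bE_\infty$-rings from $K$-theory to $L$-theory. An example shows that a symmetric monoidal Poincar\'e structure alone does not produce norms.
\end{abstract}

\tableofcontents

\section{Introduction}

Tensor products make algebraic $K$-theory into a ring spectrum. In modern terms $K$-theory is a lax symmetric monoidal functor, both in its direct sum version \cite{GGN} and for stable and Waldhausen $\infty$-categories \cite{BGT}, \cite{Ba}. In the presence of a duality, $K$-theory refines to a genuine $C_2$-spectrum, real $K$-theory, whose fixed points are hermitian $K$-theory. Heine, Lopez-Avila and Spitzweck \cite[Theorem 1.1]{HLS} construct direct sum real $K$-theory $\KR^\oplus$ of symmetric monoidal $\infty$-categories with duality and prove that it is lax symmetric monoidal. The same has recently been proved for Waldhausen $\infty$-categories with genuine duality by Heine, Spitzweck and Verdugo \cite{HSV2}. Calm\`es et al.\ \cite{IV} prove it for real $K$-theory $\KR$ of Poincar\'e $\infty$-categories and for its Karoubi-localising version $\KKR$.

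These theorems produce $\bE_\infty$-algebras in genuine $C_2$-spectra. The full notion of a commutative ring in equivariant homotopy theory is stronger. A \emph{normed} ring spectrum $A$ also has a coherent multiplication $N(A^e)\to A$ out of the norm of \cite{HHR}. In \cite{HSV2} a normed ring spectrum is taken as input, but the output is only shown to be an $\bE_\infty$-algebra. In \cite[\S4.1]{IV} the question of normed structures on $\KR$ is explicitly left aside. In this article we construct these structures and prove that they are unique.

We say \emph{normed} for $C_2$-symmetric monoidal and write $\bSp$ for the normed $\infty$-category of genuine spectra. Our first result strengthens \cite[Theorem 1.1]{HLS}.

\begin{theorem}(Theorem \ref{directsum})\label{A}
Direct sum real $K$-theory $\KR^\oplus$ refines to a lax normed functor with values in $\bSp$. The space of such refinements with the standard unit is contractible, and the refinement is initial among lax normed functors that preserve finite $C_2$-products. In particular, $\KR^\oplus$ of every bimonoidal $\infty$-category with duality is a normed ring spectrum.
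\end{theorem}

Our main result is the corresponding theorem beyond group completion. It requires a norm on the level of Poincar\'e $\infty$-categories.

\begin{theorem}(Propositions \ref{normedP} and \ref{comparison}, Theorem \ref{main})\label{B}
\begin{enumerate}
\item Stable and Poincar\'e $\infty$-categories with their usual tensor products form a normed $\infty$-category $\bP$. The norm of a stable $\infty$-category $\C$ is $\C\otimes\C^\op$, with the duality that switches the factors and with linear part $\hom_\C$.
\item Real $K$-theory $\KR$ and its Karoubi-localising version $\KKR$ refine to lax normed functors $\bP\to\bSp$. In both cases the space of refinements with the standard unit is contractible.
\item $\KR$ is the initial additive lax normed functor $\bP\to\bSp$, and $\KKR$ is the initial Karoubi-localising one.
\end{enumerate}
\end{theorem}

We call the normed algebras of $\bP$ \emph{normed Poincar\'e $\infty$-categories}. They arise from every normed ring spectrum, and so from every commutative ring with its genuine symmetric structure. They also arise from every symmetric monoidal stable $\infty$-category with duality, and so from every rigid one (Proposition \ref{examples}).

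\begin{corollary}(Corollary \ref{rings})
For every normed Poincar\'e $\infty$-category $(\C,\Q)$ the genuine spectra $\KR(\C,\Q)$ and $\KKR(\C,\Q)$ are normed ring spectra. In particular, real $K$-theory defines a functor $\NAlg(\bSp)\to\NAlg(\bSp)$. There is a natural map of $\bE_\infty$-rings
$$\K(\C)\to\LL(\C,\Q),\qquad [x]\mapsto[x\otimes Dx],$$
that lifts the Tate-valued norm $\K(\C)\to\K(\C)^{tC_2}$.
\end{corollary}

By Theorem \ref{A} norms come for free in the direct sum theory. One might therefore hope that the $\bE_\infty$-ring $\KR(\C,\Q)$ of \cite{IV} is normed for every symmetric monoidal Poincar\'e $\infty$-category. This is false.

\begin{proposition}(Proposition \ref{counter})
There is a symmetric monoidal Poincar\'e $\infty$-category $(\C,\Q)$ such that no normed ring structure on $\KR(\C,\Q)$ induces the usual ring structure on $\K_0(\C)$.
\end{proposition}

In section \ref{sec2} we give a criterion for a functor to be uniquely lax normed, and in section \ref{sec3} we apply it to $\KR^\oplus$. In section \ref{sec4} we construct $\bP$. The key point, proved in section \ref{sec5}, is that $\C\mapsto F(N\C)$ is additive, or Karoubi-localising, whenever $F$ is so and is bordism invariant. Section \ref{sec6} contains the applications and the counterexample.

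The idea of exhibiting $K$-theory as the unit of a localized Day convolution goes back to \cite{BGT} and \cite{Ba}, and it underlies \cite{IV} and \cite{HSV2}. For equivariant $K$-theory, without dualities, norms were constructed by Hilman \cite{Hi} for $2$-groups, by Cnossen, Haugseng, Lenz and Linskens \cite{CHLL}, and by Hilman and Ramzi \cite{HR}. Our analysis of the norm of a Verdier sequence is a hermitian counterpart of the one in \cite{Hi}. In the split case it is close to the isotropic decompositions of \cite[\S3.2]{II}. The existence part of Theorem \ref{A} can also be extracted from the recognition theorem of \cite{CHLL}. Testing norms on geometric fixed points is in the spirit of Yang's description of normed rings \cite{Ya}. Norms along finite \'etale maps, which are a different structure, are studied for hermitian $K$-theory by Shin \cite{Sh}. We do not treat the general Waldhausen $\infty$-categories with genuine duality of \cite{HSV2}.

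\subsection*{Notation and terminology}

\subsubsection*{General notation}
We write
\begin{itemize}
\item $\caS$, $\Sp$, $\Sp^{C_2}$ for the $\infty$-categories of spaces, spectra and genuine $C_2$-spectra,
\item $X^e$, $X^{C_2}$, $X^\phi$ for the underlying spectrum, the fixed points and the geometric fixed points of $X\in\Sp^{C_2}$,
\item $\Cat$, $\Catx$, $\Catp$ for the $\infty$-categories of small, small stable and small Poincar\'e $\infty$-categories \cite{I},
\item $\C(x,y)$ for mapping spaces and $\hom_\C(x,y)$ for mapping spectra,
\item $\boxtimes$ for the external product of space-valued or spectrum-valued functors.
\end{itemize}
For stable $\C$ we identify $\Ind(\C)$ with the exact functors $\C^\op\to\Sp$ and, via $\Omega^\infty$, with the left exact functors $\C^\op\to\caS$. Large $\infty$-categories are treated as small ones in a larger universe, see Remark \ref{size}.

\subsubsection*{Normed $\infty$-categories}
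Let $\Fin_{C_2}$ be the category of finite $C_2$-sets. A \emph{$C_2$-$\infty$-category} $\bX$ is a finite products preserving functor $\Fin_{C_2}^\op\to\Cat$. It amounts to an $\infty$-category $\bX^e=\bX(C_2)$ with a $C_2$-action $\tau$, an $\infty$-category $\bX^{C_2}=\bX(*)$ and a functor $U:\bX^{C_2}\to(\bX^e)^{hC_2}$. We also write $U$ for the resulting functor to $\bX^e$. Natural transformations are called $C_2$-functors. We write $\bCat$ for the $C_2$-$\infty$-category with $\bCat^e=\Cat$ and with $\bCat^{C_2}$ the $\infty$-category of $C_2$-$\infty$-categories.

A \emph{normed $\infty$-category} is a finite products preserving functor $\Span(\Fin_{C_2})\to\Cat$. It is classified by a cocartesian fibration $\bX^\otimes\to\Span(\Fin_{C_2})$. Fold maps give tensor products, and $C_2\to*$ gives the norm $N:\bX^e\to\bX^{C_2}$, which satisfies $UNX\simeq X\otimes\tau X$. A functor over $\Span(\Fin_{C_2})$ is \emph{normed} if it preserves cocartesian morphisms, and \emph{lax normed} if it preserves those over backward maps. Lax normed functors $*\to\bX$ are called \emph{normed algebras} and form $\NAlg(\bX)$. For $\bSp$ see \cite[\S9]{BH}. Its norm satisfies $(NX)^\phi\simeq X$.

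We use the following standard facts.
\begin{itemize}
\item[(N1)] Suppose that $\bX$ has \emph{finite $C_2$-products}, i.e.\ the restriction functors $f^*$ have right adjoints $f_*$ satisfying base change. Then there is a normed $\infty$-category $\bX^\times$ in which a morphism $X\to Y$ over $S\xleftarrow{g}Z\xrightarrow{f}T$ is a map $f_*g^*X\to Y$. It is natural in functors preserving finite $C_2$-products. Its normed algebras are the $C_2$-commutative monoids in $\bX$, which for $\bX=\bCat$ are the normed $\infty$-categories \cite[\S\S2.3, 2.4]{NS}, \cite{St}.
\item[(N2)] If a normed functor has fiberwise right adjoints that commute with restriction, these form a lax normed functor \cite[Proposition 7.3.2.6]{HA}.
\item[(N3)] The functor $\bX\mapsto\bX^e$ from normed $\infty$-categories to symmetric monoidal $\infty$-categories with $C_2$-action has a right adjoint $\B\mapsto\B^\flat$, with $\B^\flat(S)=\Fun(S,\B)^{hC_2}$ \cite[Appendix A]{CHLL}. Every commutative algebra in $\B^{hC_2}$ gives a normed algebra in $\B^\flat$. Indeed, it is an equivariant symmetric monoidal functor $(\Fin,\sqcup)\to\B$, and the final objects of $\Fin^\flat$ form a normed algebra by (N2).
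\item[(N4)] For a small normed $\infty$-category $\bA$ there is a Day convolution normed $\infty$-category $\bD$. Here $\bD^e=\Fun(\bA^e,\Sp)$, the objects of $\bD^{C_2}$ are the $C_2$-functors $\bA\to\bSp$, and $\NAlg(\bD)$ is the $\infty$-category of lax normed functors $\bA\to\bSp$. Unit, tensor product and norm of $\bD$ are the parametrized left Kan extensions of the sphere, the external product and the external norm along the unit, tensor product and norm of $\bA$. This is \cite[\S3]{NS}, which applies because $\bSp$ is distributive \cite{Na}.
\end{itemize}

\section{Lax normed functors}\label{sec2}

In this section we give a criterion for a $C_2$-functor to admit a unique lax normed structure. We fix a small normed $\infty$-category $\bA$ with Day convolution $\bD$.

\begin{notation}
For an equivariant functor $F^e:\bA^e\to\Sp$ let $TF^e:=(F^e\circ U)^{tC_2}:\bA^{C_2}\to\Sp$. A genuine $C_2$-spectrum is the same as a spectrum with $C_2$-action $X^e$ together with a map $X^\phi\to(X^e)^{tC_2}$. Hence a $C_2$-functor $F:\bA\to\bSp$ is the same as an equivariant functor $F^e$, a functor $F^\phi:\bA^{C_2}\to\Sp$ and a map $F^\phi\to TF^e$, and
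\begin{equation}\label{glue}
\Map(F,G)\simeq\Map(F^e,G^e)^{hC_2}\times_{\Map(F^\phi,TG^e)}\Map(F^\phi,G^\phi).
\end{equation}
\end{notation}

\begin{definition}\label{admissible}
A pair of stable reflective subcategories
$$\caL^e\subset\Fun(\bA^e,\Sp),\qquad\caL^\phi\subset\Fun(\bA^{C_2},\Sp)$$
is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item Both are closed under precomposition with all functors $X\otimes(-)$, and $\caL^e$ is closed under precomposition with $\tau$.
\item If $F^e\in\caL^e$ is equivariant, then $TF^e\in\caL^\phi$.
\item If $H\in\caL^\phi$, then $H\circ N\in\caL^e$.
\end{enumerate}
A $C_2$-functor $F$ is \emph{local} if $F^e\in\caL^e$ and $F^\phi\in\caL^\phi$.
\end{definition}

\begin{theorem}\label{criterion}
Let $(\caL^e,\caL^\phi)$ be admissible, let $F$ be a local $C_2$-functor and let $u\in\Omega^\infty F(\one)^{C_2}$. Suppose that the maps
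$$\Sigma^\infty_+\bA^e(\one,-)\to F^e,\qquad\Sigma^\infty_+\bA^{C_2}(\one,-)\to F^\phi$$
determined by $u$ are reflections into $\caL^e$ and $\caL^\phi$. Then the space of lax normed refinements of $F$ with unit $u$ is contractible, and this refinement is initial among local lax normed functors $\bA\to\bSp$.
\end{theorem}

\begin{proof}
Let $L^e,L^\phi$ be the two reflections, and let $G$ be a $C_2$-functor. By condition 1 the functor $L^eG^e$ is again equivariant. By condition 2 the map $G^\phi\to TG^e\to TL^eG^e$ extends uniquely to $L^\phi G^\phi$. This defines a map $G\to LG$ to a local $C_2$-functor, which is a reflection by (\ref{glue}). So a map $\alpha$ of $C_2$-functors is a local equivalence if and only if $\alpha^e$ and $\alpha^\phi$ are.

Next we compute the operations of $\bD$. For $H:\bA^{C_2}\to\Sp$ let $jH$ be the $C_2$-functor with $(jH)^e=0$ and $(jH)^\phi=H$. Then $\Map(G,jH)\simeq\Map(G^\phi,H)$, and likewise for any other source in place of $\bA$. Geometric fixed points are symmetric monoidal and $(NX)^\phi\simeq X$. So (N4) gives, for $G,G'\in\bD^{C_2}$ and $E\in\bD^e$, natural equivalences
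\begin{align*}
\Map(\one^\phi,H)&\simeq\Omega^\infty H(\one),\\
\Map((G\otimes G')^\phi,H)&\simeq\Map(G^\phi\boxtimes G'^\phi,H\circ\otimes),\\
\Map((NE)^\phi,H)&\simeq\Map(E,H\circ N).
\end{align*}
The first two say that $(-)^\phi$ preserves the unit and tensor products, where $\Fun(\bA^{C_2},\Sp)$ carries ordinary Day convolution. The same holds for $(-)^e$, and $(NE)^e\simeq E\otimes\tau E$.

In ordinary Day convolution the internal hom from $\Sigma^\infty_+\Map(X,-)$ to $H$ is $H(X\otimes-)$, and these corepresentable functors generate under colimits and shifts. So by condition 1 tensor products preserve $L^e$-equivalences and $L^\phi$-equivalences, and $\tau$ preserves $L^e$-equivalences. It follows that the tensor product of $\bD^{C_2}$ preserves local equivalences, and that $(N\alpha)^e$ is a local equivalence for every $L^e$-equivalence $\alpha$. By the third formula and condition 3, so is $(N\alpha)^\phi$. Hence all transition functors of $\bD^\otimes\to\Span(\Fin_{C_2})$ preserve local equivalences.

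Consider the full subcategory $L\bD^\otimes\subset\bD^\otimes$ of tuples of local objects. A cocartesian morphism of $\bD^\otimes$ followed by a reflection is locally cocartesian in $L\bD^\otimes$. By the previous paragraph such morphisms are closed under composition. So $L\bD$ is a normed $\infty$-category \cite[Proposition 2.4.2.8]{HTT}. Since restriction preserves local objects, $\NAlg(L\bD)$ is the $\infty$-category of local lax normed functors. The unit of $L\bD^{C_2}$ is $L\one$. The hypothesis says that $u:\one\to F$ identifies it with $F$.

The empty set is initial in $\Span(\Fin_{C_2})$ and the fiber over it is contractible. Therefore the cocartesian section of $L\bD^\otimes$, whose value at the point is $L\one$, is initial among all sections. In particular it is the initial normed algebra. The forgetful functor on normed algebras is conservative, so a normed algebra is initial if and only if its unit map from $L\one$ is an equivalence. Thus the refinements of $(F,u)$ form the space of initial objects of $\NAlg(L\bD)$, which is contractible.
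\end{proof}

\section{Direct sum real $K$-theory}\label{sec3}

In this section $\B$ is a preadditive $\infty$-category with a symmetric monoidal structure that distributes over finite sums and with a symmetric monoidal $C_2$-action. The main example is $\Cmon(\Cat)$ with the action by opposites \cite[\S2.2]{HLS}. Then $\B^{hC_2}$ consists of the symmetric monoidal $\infty$-categories with duality, and its commutative algebras are the bimonoidal $\infty$-categories with duality. As $\B$ is preadditive, $U:\B^{hC_2}\to\B$ has a two-sided adjoint $\Hyp$, with $U\Hyp X\simeq X\oplus\tau X$.

\begin{construction}
For $X\in\B^{hC_2}$ the mapping space $M=\B(\one,UX)$ is an $\bE_\infty$-space with $C_2$-action. It extends to the Mackey functor $S\mapsto\Fun(S,M)^{hC_2}$, whose levelwise group completion is a connective genuine $C_2$-spectrum $\KR^\oplus(X)$. This defines a $C_2$-functor $\KR^\oplus:\B^\flat\to\bSp$. Its underlying functor and its fixed points are
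$$\K^\oplus=\B(\one,-)^\grp,\qquad\K_h=\B^{hC_2}(\one,-)^\grp.$$
The standard unit is the class of $\id_\one$. For $\B=\Cmon(\Cat)$ and $X=(\C,D)$ we have $M=\C^\simeq$, and we recover the functor of \cite[\S4]{HLS}.
\end{construction}

\begin{theorem}\label{directsum}
The space of lax normed refinements of $\KR^\oplus:\B^\flat\to\bSp$ with the standard unit is contractible. The refinement is initial among lax normed functors that preserve finite $C_2$-products. It sends every commutative algebra in $\B^{hC_2}$ to a normed ring spectrum.
\end{theorem}

\begin{proof}
Let $\caL^e$ consist of the functors that preserve finite sums. Let $\caL^\phi$ consist of those that preserve finite sums and vanish on all $\Hyp X$. A genuine spectrum with vanishing geometric fixed points and induced underlying action is induced, equivalently coinduced. So local $C_2$-functors are precisely those preserving finite $C_2$-products, and $\KR^\oplus$ is one of them.

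Condition 1 of Definition \ref{admissible} follows from distributivity and $Y\otimes\Hyp X\simeq\Hyp(UY\otimes X)$. Condition 2 holds because $F^e(X\oplus\tau X)$ is an induced $C_2$-object and so has trivial Tate construction. Condition 3 follows from $N0\simeq0$ and the fact that the canonical map
$$NX\oplus NY\oplus\Hyp(X\otimes\tau Y)\to N(X\oplus Y)$$
is an equivalence, as one sees on underlying objects.

On a preadditive $\infty$-category, finite products preserving functors to spaces lift uniquely to $\bE_\infty$-spaces \cite[Corollary 2.5]{GGN}. So for sum preserving functors $E:\B\to\Sp$ and $H:\B^{hC_2}\to\Sp$ the Yoneda lemma gives
$$\Map(\K^\oplus,E)\simeq\Omega^\infty E(\one),\qquad\Map(\K_h,H)\simeq\Omega^\infty H(\one).$$
The functor $(\KR^\oplus)^\phi$ is the cofiber of $(\K^\oplus\circ U)_{hC_2}\to\K_h$. For $H\in\caL^\phi$ we have $\Map(\K^\oplus\circ U,H)\simeq\Map(\K^\oplus,H\circ\Hyp)\simeq*$. Hence $\Map((\KR^\oplus)^\phi,H)\simeq\Omega^\infty H(\one)$, and Theorem \ref{criterion} applies. The last claim follows from (N3).
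\end{proof}

\section{Norms of stable $\infty$-categories}\label{sec4}

In this section we construct $\bP$. We find it inside a cartesian normed $\infty$-category, which provides all coherences.

\subsection{Genuine dualities}

\begin{construction}\label{H}
Let $\bCat'(S):=\bCat(S\times C_2)$, and let $c:\bCat'\to\bCat$ be coinduction along the projections $S\times C_2\to S$. Let $\mathbf R\to\bCat$ be the $C_2$-$\infty$-category of levelwise right fibrations, with evaluation at the target. Both $C_2$-functors preserve finite $C_2$-products. So the pullback $\bH:=\bCat'\times_{\bCat}\mathbf R$ has finite $C_2$-products.

An object of $\bH^e$ is a pairing $B:\C_0^\op\times\C_1^\op\to\caS$. An object of $\bH^{C_2}$ consists of a symmetric pairing $B:\C^\op\times\C^\op\to\caS$ and a map of presheaves $Q\to Q^s$ on $\C$, where $Q^s(x):=B(x,x)^{hC_2}$.

Let $\bG\subset\bH$ be the subcategory of perfect pairings, i.e.\ $B(x,y)\simeq\C_0(x,Dy)$ for an equivalence $D$, and of morphisms that commute with $D$. It is closed under finite $C_2$-products. By \cite[\S5]{HLS} we have $\bG^e\simeq(\Cat,(-)^\op)$. An object of $\bG^{C_2}$ is an $\infty$-category with duality $(\C,D)$ together with a \emph{refinement} $Q\to Q^s$. These are the $\infty$-categories with genuine duality of \cite{HSV1}. The norm of $\C$ in $\bG^\times$ is $\C\times\C^\op$, with the duality that switches the factors and with $Q=Q^s=\C(-,-)$.
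\end{construction}

\begin{definition}
For stable $\C$ let $P:\Fun(\C^\op,\caS)\to\Ind(\C)$ be left adjoint to the inclusion. A refinement $Q\to Q^s$ of a duality on $\C$ is \emph{Poincar\'e} if the map $Q\to Q^s\times_{PQ^s}PQ$ is an equivalence.
\end{definition}

The next lemma is a form of \cite[Theorem 6.5]{HSV1}. We write $\Q^s(x)=\hom_\C(x,Dx)^{hC_2}$.

\begin{lemma}\label{poincare}
The functor $(\C,\Q)\mapsto(\C,D,\Omega^\infty\Q)$ identifies $\Catp$ with the subcategory of $\bG^{C_2}$ of stable $\infty$-categories with Poincar\'e refinement and exact functors. The object $P\Omega^\infty\Q$ is the linear part of $\Q$.
\end{lemma}

\begin{proof}
By \cite[\S1.3]{I}, a Poincar\'e structure with duality $D$ is the same as a map $\Lambda\to\Lambda^s$ in $\Ind(\C)$, where $\Lambda^s(x)=\hom_\C(x,Dx)^{tC_2}$. Here $\Q=\Q^s\times_{\Lambda^s}\Lambda$, and $\Lambda,\Lambda^s$ are the exact approximations of $\Q,\Q^s$. On reduced functors, both $P$ and the exact approximation are computed by Goodwillie's sequential colimit \cite[\S6.1.1]{HA}, which commutes with $\Omega^\infty$. Hence $P\Omega^\infty\Q\simeq\Lambda$ and $PQ^s\simeq\Lambda^s$. So the objects of the form $\Omega^\infty\Q$ are exactly the Poincar\'e refinements.

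Let $\psi:\C\to\C'$ be exact and duality preserving, and let $Q'$ be Poincar\'e. Then lifts of $Q\to\psi^*Q'^s$ to $\psi^*Q'$ are the same as lifts of $PQ\to\psi^*PQ'^s$ to $\psi^*PQ'$. If $Q$ is Poincar\'e too, the latter are the refinements of $\psi$ to a Poincar\'e functor.
\end{proof}

\subsection{The normed $\infty$-category of Poincar\'e $\infty$-categories}

\begin{notation}
An object of $\bG(S)$ is an equivariant family $(\C_s)_{s\in S}$, so that $\C_{\tau s}\simeq\C_s^\op$, with a refinement $Q_s$ at every fixed point $s$. Consider a morphism $\C\to\C'$ of $\bG^\times$ over $S\xleftarrow{g}Z\xrightarrow{f}T$, and write $\C_z:=\C_{g(z)}$. For an orbit $o\subset Z$ we define a presheaf $Q_o$ on $\prod_{z\in o}\C_z$ by
$$Q_o:=Q_{g(z)}\ \text{ if }o=\{z\},\qquad Q_o:=\C_z(-,-)\ \text{ if }o=\{z,\tau z\}\text{ is free}.$$
The morphism consists of an equivariant family of functors $F_t:\prod_{z\in f^{-1}(t)}\C_z\to\C'_t$ and, for every fixed $t$, a lift
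$$\alpha_t:\boxtimes_{o\subset f^{-1}(t)}Q_o\to F_t^*Q'_t$$
of the canonical map to $F_t^*Q_t'^s$.
\end{notation}

\begin{definition}
Let $\bP^\otimes\subset\bG^\times$ be the following subcategory. Its objects are those for which all $\C_s$ are stable and all $Q_s$ are Poincar\'e. Its morphisms are those for which all $F_t$ are exact in each variable.
\end{definition}

\begin{proposition}\label{normedP}
The functor $\bP^\otimes\to\Span(\Fin_{C_2})$ classifies a normed $\infty$-category with $\bP^e\simeq(\Catx,\otimes,(-)^\op)$ and $\bP^{C_2}\simeq\Catp$. The tensor product of $(\C,\Q)$ and $(\C',\Q')$ is $\C\otimes\C'$ with duality $D\otimes D'$ and linear part $\Lambda\boxtimes\Lambda'$. The norm $N\C$ is $\C\otimes\C^\op$ with the switching duality and linear part $\hom_\C$.
\end{proposition}

\begin{proof}
The fibers are as stated by Lemma \ref{poincare}. Call a morphism of $\bP^\otimes$ \emph{universal} if
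\begin{itemize}
\item[(a)] every $F_t$ exhibits $\C'_t$ as the tensor product $\bigotimes_{z\in f^{-1}(t)}\C_z$ in $\Catx$, and
\item[(b)] for every fixed $t$ the map $P(F_{t!}\boxtimes_oQ_o)\to PQ'_t$ induced by $\alpha_t$ is an equivalence.
\end{itemize}

Universal morphisms exist with any source and over any span. Indeed, exactness in each variable is invariant under passing to opposites. So the tensor products in (a) form an equivariant family, which has the evident universal property for equivariant families of functors. For fixed $t$ the canonical map $\boxtimes_oQ_o\to F_t^*Q_t'^s$ induces a map
$$\Lambda'_t:=P(F_{t!}\boxtimes_oQ_o)\to PQ_t'^s.$$
Put $Q'_t:=Q_t'^s\times_{PQ_t'^s}\Lambda'_t$, and let $\alpha_t$ be the induced map. By Lemma \ref{poincare} this refinement is Poincar\'e with $PQ'_t\simeq\Lambda'_t$.

Universal morphisms are locally cocartesian. Let $\C''\in\bP(T)$. By (a), the underlying family of a morphism $\C\to\C''$ factors uniquely as $(\psi_t\circ F_t)$ with $\psi_t$ exact. For fixed $t$, since $Q''_t$ is Poincar\'e, the remaining datum is a lift of
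$$\boxtimes_oQ_o\to F_t^*\psi_t^*PQ_t''^s\qquad\text{to}\qquad F_t^*\psi_t^*PQ''_t.$$
By (b) this is a lift of $PQ'_t\to\psi_t^*PQ_t''^s$ to $\psi_t^*PQ''_t$. That is a refinement of $\psi_t$ to a Poincar\'e functor.

We now restate (b). Let $\Lambda_o$ be $PQ_o$ if $o$ is a point, and $\hom_{\C_z}$ if $o$ is free. For $\Theta\in\Ind(\C'_t)$ the functor $F_t^*\Theta$ is exact in each variable. On such functors $\Omega^\infty$ is fully faithful. Treating one orbit at a time, we obtain
$$\Map(\boxtimes_oQ_o,\Omega^\infty F_t^*\Theta)\simeq\Map(\boxtimes_o\Lambda_o,F_t^*\Theta).$$
So, given (a), condition (b) says that the canonical map $\boxtimes_o\Lambda_o\to PQ'_t$ is an equivalence in $\Ind(\C'_t)$. This gives the stated formulas.

It remains to see that universal morphisms are closed under composition \cite[Proposition 2.4.2.8]{HTT}. Let $\C\to\C'\to\C''$ be universal over $S\leftarrow Z\to T$ and $T\leftarrow Z'\to W$, and put $Z'':=Z\times_TZ'$. Condition (a) for the composite is associativity of the tensor product. For fixed $w\in W$ the map in (b) factors as
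$$\boxtimes_{o''}\Lambda_{o''}\to\boxtimes_{o'}\Lambda'_{o'}\to PQ''_w,$$
where $o'\subset Z'$ and $o''\subset Z''$ run through the orbits over $w$. The second map is an equivalence. The first is an external product of maps, one for each $o'$. If $o'$ is a point, this map is the equivalence (b) for $\C\to\C'$. Let $o'=\{z',\tau z'\}$ be free, with $z'$ lying over $t\in T$. Then the orbits $o''$ over $o'$ are free and indexed by the $z\in Z$ over $t$, and the map is
$$\boxtimes_z\hom_{\C_z}\to\hom_{\bigotimes_z\C_z}.$$
This is an equivalence by the usual formula for mapping spectra in a tensor product of stable $\infty$-categories.

Finally, the cocartesian morphisms of $\bG^\times$ over backward maps are universal. So $\bP$ preserves finite products.
\end{proof}

\begin{proposition}\label{comparison}
The symmetric monoidal structure of $\bP^{C_2}\simeq\Catp$ is the one of \cite[\S5.2]{I}. In particular, its unit corepresents the space $\Pn$ of Poincar\'e objects.
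\end{proposition}

\begin{proof}
Let $\W$ be the $\infty$-operad of pairs $(\C,\Theta)$ with $\C$ stable and $\Theta:\C^\op\to\Sp$ any functor. A multimorphism is a functor $F$ that is exact in each variable together with a map $\boxtimes_i\Theta_i\to F^*\Theta'$. The structure of \cite{I} is by definition a suboperad of $\W$.

Since $F^*$ takes exact functors to functors exact in each variable, the exact approximation $P_1$ is a localization of the $\infty$-operad $\W$ over $\Catx$. The assignments $\Sigma^\infty_+Q$ and $\Q^s$ are maps of $\infty$-operads $\bP^{C_2}\to\W$ over $\Catx$, and $Q\to Q^s$ gives a transformation $\Sigma^\infty_+Q\to\Q^s$ between them. For $\Q^s$ we use that the pairings, and the multimorphisms between them, lift uniquely to spectra because they are left exact in each variable. Hence
$$(\C,D,Q)\mapsto\big(\C,\ \Q^s\times_{P_1\Q^s}P_1\Sigma^\infty_+Q\big)$$
is a map of $\infty$-operads. On underlying $\infty$-categories it is the equivalence of Lemma \ref{poincare}. The unit of \cite{I} is the $\infty$-category of finite spectra with linear part the sphere. The tensor product of \cite{I} multiplies bilinear parts and linear parts \cite[\S5.1]{I}. So by Proposition \ref{normedP} our map is symmetric monoidal. The last claim is \cite[\S4.1]{I}.
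\end{proof}

\section{Real $K$-theory of Poincar\'e $\infty$-categories}\label{sec5}

In this section we prove the main theorem. We first recall some notions from \cite[\S1 and Appendix A]{II}.

\begin{definition}
A sequence $\A\xrightarrow{i}\C\xrightarrow{p}\B$ in $\Catx$ with zero composite is a \emph{Karoubi sequence} if $i$ is fully faithful and $\C/\A\to\B$ is fully faithful with dense image. Equivalently, on Ind-completions $i_!$ and $p^*$ are fully faithful and
$$i_!i^*\to\id\to p^*p_!$$
is a cofiber sequence. It is \emph{split} if moreover $i$ has both adjoints and $p$ is essentially surjective. In that case $p$ has both adjoints too, and they are fully faithful.

A sequence in $\Catp$ is a (split) Karoubi sequence if its underlying sequence is one and the maps of linear parts $\Lambda_\A\to i^*\Lambda_\C$ and $p_!\Lambda_\C\to\Lambda_\B$ are equivalences. The corresponding conditions on bilinear parts are automatic. In \cite{II} these are called Poincar\'e--Karoubi sequences and split Poincar\'e--Verdier sequences.

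A reduced functor from $\Catx$ or $\Catp$ to a stable $\infty$-category is \emph{Karoubi-localising} if it sends Karoubi sequences to fiber sequences. It is \emph{additive} if it does so for split ones. Such a functor on $\Catp$ is \emph{bordism invariant} if it vanishes on all hyperbolic Poincar\'e $\infty$-categories $\Hyp(\M)$. A $C_2$-functor $\bP\to\bSp$ is additive, or Karoubi-localising, if it preserves finite $C_2$-products and both of its components have this property.
\end{definition}

\begin{remark}\label{hyp}
Suppose that the duality of a Poincar\'e $\infty$-category exchanges the factors of a decomposition $\M\times\M'$, and that the linear part is zero. Then $\Lambda^s=0$ and $\Q\simeq\Q^s$, so it is $\Hyp(\M)$.
\end{remark}

\begin{lemma}\label{tensor}
Tensoring with an object of $\Catx$, or of $\Catp$, preserves Karoubi sequences and split Karoubi sequences. Tensoring with an object of $\Catp$ preserves hyperbolic Poincar\'e $\infty$-categories.
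\end{lemma}

\begin{proof}
The functors $i_!,i^*,p_!,p^*$ preserve colimits. So the two adjunctions, the full faithfulness and the cofiber sequence persist after tensoring with $\Ind(\E)$ for any stable $\E$. In the split case the adjoints exist before Ind-completion, and tensoring with $\E$ preserves them. Then $p\otimes\E$ has a fully faithful adjoint and so is essentially surjective. The conditions on linear parts are preserved because $i^*$ and $p_!$ commute with external products. The last claim follows from Remark \ref{hyp}.
\end{proof}

\begin{proposition}\label{key}
Let $\A\xrightarrow{i}\C\xrightarrow{p}\B$ be a Karoubi sequence in $\Catx$. Then the functor $N\A\to N\C$ factors through a Poincar\'e $\infty$-category $\caK$ that sits in Karoubi sequences
$$\caK\to N\C\to N\B,\qquad N\A\to\caK\to\Hyp(\M)$$
for some stable $\infty$-category $\M$. If the given sequence is split, so are these two.
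\end{proposition}

\begin{proof}
Put $\E:=\C\otimes\C^\op$ and $q:=p\otimes p^\op$. By Lemma \ref{tensor} we have full subcategories
$$\E_0:=\A\otimes\A^\op,\qquad\E_1:=\A\otimes\C^\op,\qquad\E_2:=\C\otimes\A^\op$$
of $\E$. Let $\caK\subset\E$ be the stable subcategory generated by $\E_1$ and $\E_2$. The duality exchanges $\E_1$ and $\E_2$, so the Poincar\'e structure of $N\C$ restricts to $\caK$.

On $\Ind(\E)\simeq\Ind(\C)\otimes\Ind(\C^\op)$ the given sequence and its opposite induce commuting cofiber sequences of endofunctors
$$a\to\id\to b,\qquad a'\to\id\to b'.$$
Here $a,a',aa'$ are the colocalizations onto $\Ind(\E_1),\Ind(\E_2),\Ind(\E_0)$. There are no nonzero maps from the image of $a$ to the image of $b$, nor from the image of $a'$ to the image of $b'$. Moreover $bb'\simeq q^*q_!$, and $q^*$ is fully faithful. The fiber $k$ of $\id\to bb'$ is the pushout of $a\leftarrow aa'\to a'$. So $k$ takes values in $\Ind(\caK)$, and $bb'$ vanishes on $\Ind(\caK)$. Hence $k$ is the colocalization onto $\Ind(\caK)$, and $\caK\to\E\to\B\otimes\B^\op$ is a Karoubi sequence.

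We embed $\Ind(\caK/\E_0)$ into $\Ind(\caK)$ by the right adjoint of the projection. The projection then becomes the cofiber of $aa'\to\id$. It sends $\E_1$ into the image of $ab'$ and $\E_2$ into the image of $a'b$. These two images are orthogonal to each other in both directions. So $\caK/\E_0\simeq\M\times\M'$, where $\M$ and $\M'$ are generated by $\E_1$ and $\E_2$. The duality exchanges the two factors.

We turn to the linear part $\Lambda=\hom_\C$ of $N\C$. For $y\in\C$ the functor $\Lambda(-,y)$ is represented by $y$, and $p^*p_!$ takes it to $\hom_\B(p(-),p(y))$. Therefore the canonical map $\Lambda\to q^*\hom_\B$ induces an equivalence $b\Lambda\simeq q^*\hom_\B$. By symmetry it also induces $b'\Lambda\simeq q^*\hom_\B$. We conclude that
$$b\Lambda\simeq bb'\Lambda\simeq b'\Lambda\simeq q^*\hom_\B,\qquad k\Lambda\simeq a\Lambda\simeq a'\Lambda\simeq aa'\Lambda.$$
The first chain gives $q_!\Lambda\simeq\hom_\B$, so $\caK\to N\C\to N\B$ is a Karoubi sequence in $\Catp$. As $i$ is fully faithful, $\Lambda$ restricts to $\hom_\A$ on $\E_0$. Equip $\caK/\E_0$ with the left Kan extended Poincar\'e structure \cite[\S1.1]{II}. Then $N\A\to\caK\to\caK/\E_0$ is a Karoubi sequence in $\Catp$. By the second chain the linear part $k\Lambda$ of $\caK$ lies in $\Ind(\E_0)$, so the linear part of $\caK/\E_0$ is zero. By Remark \ref{hyp} this quotient is $\Hyp(\M)$.

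Suppose finally that the given sequence is split. Then $i$ and $i^\op$ have right adjoints, so $a,a',aa'$ send $\E$ into $\E_1,\E_2,\E_0$, and $k$ sends $\E$ into $\caK$. Thus the inclusions $\E_0\subset\caK\subset\E$ have right adjoints. They commute with the duality, so they have left adjoints as well. The functor $q$ has a fully faithful right adjoint and so is essentially surjective. Hence both sequences are split.
\end{proof}

\begin{corollary}\label{additive}
If $H:\Catp\to\Sp$ is bordism invariant and additive, then $H\circ N:\Catx\to\Sp$ is additive. The same holds for Karoubi-localising functors.
\end{corollary}

\begin{proof}
We have $N0\simeq0$. In Proposition \ref{key} the map $H(N\A)\to H(\caK)$ is an equivalence, and $H(\caK)\to H(N\C)\to H(N\B)$ is a fiber sequence.
\end{proof}

We use the following results of Calm\`es et al.
\begin{itemize}
\item[(U1)] The functor $\GW$ is the initial additive functor $\Catp\to\Sp$ under $\Sigma^\infty_+\Pn$, and $\LL$ is the initial bordism invariant one \cite[Corollary 4.2.2 and \S4.4]{II}.
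\item[(U2)] The functor $\mathbb{GW}$ is the initial Karoubi-localising functor $\Catp\to\Sp$ under $\Sigma^\infty_+\Pn$, and $\mathbb L$ is the initial bordism invariant one \cite[Main theorem]{IV}.
\item[(U3)] Real $K$-theory $\KR$ is glued from $\K\simeq\GW\circ\Hyp$, which is equivariant for passing to opposites, and a natural map $\LL\to\K^{tC_2}$. Its fixed points are $\GW$ \cite[\S4.5]{II}. In the same way $\KKR$ is glued from non-connective $K$-theory $\mathbb K\simeq\mathbb{GW}\circ\Hyp$ and $\mathbb L\to\mathbb K^{tC_2}$, and has fixed points $\mathbb{GW}$ \cite{IV}.
\end{itemize}
So $\KR$ and $\KKR$ are $C_2$-functors $\bP\to\bSp$. Their standard unit is the class of the Poincar\'e object $\id_\one\in\Pn(\one)$.

\begin{remark}\label{size}
To apply (N4) we let functors on $\bP$ take values in the spectra of the next universe. The universal properties persist. Let $\kappa$ be the cardinality of the small universe. Every large (split) Karoubi sequence and every large hyperbolic Poincar\'e $\infty$-category is a $\kappa$-filtered colimit of small ones. So left Kan extension to large Poincar\'e $\infty$-categories, which is fully faithful, preserves the classes of functors above. The functors in (U1) and (U2) commute with $\kappa$-filtered colimits and so are left Kan extended. It therefore suffices to apply (U1) and (U2) in the next universe.
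\end{remark}

\begin{theorem}\label{main}
The spaces of lax normed refinements of $\KR$ and of $\KKR$ with the standard unit are contractible. With these structures $\KR$ is the initial additive lax normed functor $\bP\to\bSp$, and $\KKR$ is the initial Karoubi-localising one.
\end{theorem}

\begin{proof}
Let $\caL^e$ consist of the additive functors on $\Catx$, and $\caL^\phi$ of the bordism invariant additive functors on $\Catp$. These are stable reflective subcategories, since they are defined by sending a set of diagrams to limit diagrams. As in the proof of Theorem \ref{directsum}, the local $C_2$-functors are exactly the additive ones.

We check that the pair is admissible. Condition 1 follows from Lemma \ref{tensor} and the fact that opposites of split Karoubi sequences are split Karoubi sequences. Let $F^e$ be additive and equivariant. Then $TF^e$ is additive, because $U$ preserves split Karoubi sequences and the Tate construction is exact. It vanishes on $\Hyp(\M)$, because $F^e(\M\times\M^\op)$ is an induced $C_2$-object. This is condition 2. Condition 3 is Corollary \ref{additive}.

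The unit of $\Catp$ corepresents $\Pn$, so $\Sigma^\infty_+\bP^{C_2}(\one,-)\to\LL$ is a reflection into $\caL^\phi$ by (U1). The functor $U$ is left adjoint to $\Hyp$. So for $E\in\caL^e$ we get from (U1) that
$$\Map(\K,E)\simeq\Map(\GW\circ\Hyp,E)\simeq\Map(\GW,E\circ U)\simeq\Omega^\infty E(\one).$$
Thus $\Sigma^\infty_+\bP^e(\one,-)\to\K$ is a reflection into $\caL^e$. Now Theorem \ref{criterion} gives the claim for $\KR$.

For $\KKR$ the proof is the same, with all Karoubi sequences in place of the split ones and with (U2) in place of (U1).
\end{proof}

\begin{remark}
On fixed points and geometric fixed points we recover the known multiplications. By the arguments above, each of $\K_h,\GW,\LL,\mathbb{GW},\mathbb L$ is the unit of a symmetric monoidal localization of an ordinary Day convolution. It therefore has only one lax symmetric monoidal structure with the standard unit. So ours agree with those of \cite{HLS} and \cite{IV}, in the latter case via Proposition \ref{comparison}.
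\end{remark}

\section{Normed ring spectra}\label{sec6}

In this section we construct normed Poincar\'e $\infty$-categories, i.e.\ normed algebras in $\bP$, and apply Theorem \ref{main} to them.

\begin{proposition}\label{examples}
\begin{enumerate}
\item The assignment $(\C,D)\mapsto(\C,\Q^s)$ is a lax normed functor $(\Catx)^\flat\to\bP$. In particular, $(\C,\Q^s)$ is a normed Poincar\'e $\infty$-category for every commutative algebra $(\C,D)$ in $(\Catx)^{hC_2}$.
\item There is a functor $\NAlg(\bSp)\to\NAlg(\bP)$ that sends $A$ to $(\Perf(A^e),\Q_A)$. Here $\Q_A(x)$ is the spectrum of $N(A^e)$-linear maps $Nx\to A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The unit $\bP\to(\Catx)^\flat$ of the adjunction (N3) is a normed functor. It is an equivalence on the fiber over $C_2$, and over the point it has the right adjoint $(\C,D)\mapsto(\C,\Q^s)$. The claims follow from (N2) and (N3).

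(2): We adapt the construction of the rigid duality in \cite[\S5]{HLS}. The $A$-modules form a normed $\infty$-category $\bV$, naturally in $A$, with norm $N_Ax=A\otimes_{N(A^e)}Nx$ \cite[\S4.3]{EH}. The projections $S\times C_2\to S$, read as forward maps, are natural in $S\in\Span(\Fin_{C_2})$. They give a normed functor $\bV(-\times C_2)\to\bV$. The symmetric monoidal subcategory $\C=\Perf(A^e)\subset\bV^e$ defines a normed algebra in $(\bCat')^\times$. By restriction we obtain a normed functor $c(\C)\to\bV$.

Pull back the normed right fibration $\bV_{/\one}\to\bV$ along this functor. By (N1) and Construction \ref{H} the result is a normed algebra in $\bH^\times$, with
$$B(x,y)=\bV^e(x\otimes\tau y,\one),\qquad Q(x)=\bV^{C_2}(N_Ax,\one)=\Omega^\infty\Q_A(x).$$
We check that it lies in $\bP^\otimes$. The pairing $B$ is perfect since $\C$ is rigid. The structure maps are given on underlying $\infty$-categories by tensor products, which commute with duals and are exact in each variable. Let $A'$ be the fiber of the map from $A$ to its Borel completion. The fiber of $\Q_A\to\Q^s$ sends $x$ to the spectrum of $N(A^e)$-linear maps $Nx\to A'$. As $A'^e=0$, this is $\hom_{A^e}(x,A'^\phi)$, which is exact in $x$. So $\Q_A$ is a Poincar\'e structure with bilinear part $B$.
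\end{proof}

\begin{example}
Every rigid symmetric monoidal stable $\infty$-category is an example for (1), with the duality of \cite[Theorem 1.2]{HLS}. This includes perfect complexes on a scheme.

For a commutative ring $R$ the constant Tambara functor defines a normed ring spectrum $A$ \cite[Theorem B]{CHLL}. On projective modules $\Q_A$ is the discrete group of symmetric forms, so $\Q_A$ is the genuine symmetric structure. Then $\Omega^\infty\GW$ is the classical Grothendieck--Witt space of $R$ by \cite[Theorem A]{HS}.
\end{example}

\begin{corollary}
There is a unique transformation $\KR^\oplus(\C,D)\to\KR(\C,\Q^s)$ of lax normed functors $(\Catx)^\flat\to\bSp$.
\end{corollary}

\begin{proof}
The target preserves finite $C_2$-products. Apply Theorem \ref{directsum} to $\B=\Catx$.
\end{proof}

\begin{corollary}\label{rings}
Let $(\C,\Q)$ be a normed Poincar\'e $\infty$-category.
\begin{enumerate}
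\item The spectra $\KR(\C,\Q)$ and $\KKR(\C,\Q)$ are normed ring spectra, naturally in $(\C,\Q)$. In particular, $A\mapsto\KR(\Perf(A^e),\Q_A)$ is an endofunctor of $\NAlg(\bSp)$, and likewise for $\KKR$.
\item There are natural maps of $\bE_\infty$-rings $\K(\C)\to\LL(\C,\Q)$ and $\mathbb K(\C)\to\mathbb L(\C,\Q)$. The composite of the first with $\LL(\C,\Q)\to\K(\C)^{tC_2}$ is the Tate-valued norm
$$\K(\C)\to(\K(\C)\otimes\K(\C))^{tC_2}\to\K(\C)^{tC_2},$$
and likewise for the second.
\item The norm $\K_0(\C)\to\GW_0(\C,\Q)$, and hence the map $\K_0(\C)\to\LL_0(\C,\Q)$, sends $[x]$ to the class of $x\otimes Dx$ with the form determined by $\id_x$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): Lax normed functors preserve normed algebras.

(2): Take geometric fixed points of the map of $\bE_\infty$-algebras $N\K(\C)\to\KR(\C,\Q)$. The gluing map of $N\K(\C)$ is the Tate diagonal, which gives the formula for the composite.

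(3): View $x$ as an exact functor $\one\to\C$. The transformation $N\circ\K\to\KR\circ N$ is natural and preserves units. So it takes the norm of $[x]$ to the class of the Poincar\'e object $Nx:\one\simeq N\one\to N\C$. This is the image of $(x,x)\in\C\times\C^\op$ with the form $\id_x\in\C(x,x)$. Now apply the structure map $N\C\to(\C,\Q)$.
\end{proof}

For a rigid $\C$ with $\Q=\Q^s$, the form in (3) is the trace form on the endomorphism object $x\otimes x^\vee$. We end by showing that the normed structure on the input cannot be dropped.

\begin{proposition}\label{counter}
Let $k$ be a field. Equip $\C=\Perf(k)\times\Perf(k)$ with the componentwise tensor product and with
$$\Q(x,y)=\hom_k(x\otimes y,k)\oplus\hom_k(x,k)\oplus\hom_k(y,k).$$
Then $(\C,\Q)$ is a symmetric monoidal Poincar\'e $\infty$-category. No normed ring structure on $\KR(\C,\Q)$ induces the usual ring structure on $\K_0(\C)=\mathbb Z\times\mathbb Z$.
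\end{proposition}

\begin{proof}
The duality $D(x,y)=(y^\vee,x^\vee)$ is symmetric monoidal, and $\Q=\Q^s\times\hom_\C(-,\one)$ is a product of two lax symmetric monoidal functors. So $(\C,D,\Omega^\infty\Q)$ is a commutative monoid in $\bG^{C_2}$. It is a commutative algebra in $\bP^{C_2}$ because the second factor is exact.

We claim that $\LL_0(\C,\Q)\neq0$. A Poincar\'e object consists of a perfect pairing between $x$ and $y$ and two maps $\alpha:x\to k$ and $\beta:y\to k$. Under the pairing, $\beta$ corresponds to a map $v:k\to x$. The invariant $\lambda:=\alpha\circ v\in k$ is additive under orthogonal sums. A Lagrangian $(l,m)\to(x,y)$ gives a fiber sequence $l\to x\to m^\vee$, and $\alpha$ and $\beta$ vanish on $l$ and $m$. Thus $v$ lifts to $l$, and so $\lambda=0$. Hence $\lambda$ defines a homomorphism $\LL_0(\C,\Q)\to k$. It sends the class of the unit to $1$, which proves the claim.

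A normed ring structure as in the statement gives a ring homomorphism $\nu:\K_0(\C)\to\LL_0(\C,\Q)$ by taking geometric fixed points of the norm map. It is invariant under the $C_2$-action on $\K_0(\C)$. This action takes the idempotent $e=(1,0)$ to $1-e$. So $\nu(e)=\nu(1-e)$ and
$$\nu(e)=\nu(e)^2=\nu(e(1-e))=0.$$
Then $1=\nu(e)+\nu(1-e)=0$ in $\LL_0(\C,\Q)$, which contradicts the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} T. Bachmann, M. Hoyois. Norms in motivic homotopy theory. \emph{Ast\'erisque} 425, 2021.

\bibitem{Ba} C. Barwick. Multiplicative structures on algebraic $K$-theory. \emph{Doc. Math.} 20, 2015.

\bibitem{BGT} A. Blumberg, D. Gepner, G. Tabuada. Uniqueness of the multiplicative cyclotomic trace. \emph{Adv. Math.} 260, 2014.

\bibitem{I} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle. Hermitian K-theory for stable $\infty$-categories I: Foundations. arXiv:2009.07223.

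\bibitem{II} B. Calm\`es et al. Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity. arXiv:2009.07224.

\bibitem{IV} B. Calm\`es et al. Hermitian K-theory for stable $\infty$-categories IV: Karoubi-Grothendieck-Witt theory. arXiv:2611.13248.

\bibitem{CHLL} B. Cnossen, R. Haugseng, T. Lenz, S. Linskens. Normed equivariant ring spectra and higher Tambara functors. arXiv:2407.08399.

\bibitem{EH} E. Elmanto, R. Haugseng. On distributivity in higher algebra I: the universal property of bispans. \emph{Compos. Math.} 159, 2023.

\bibitem{GGN} D. Gepner, M. Groth, T. Nikolaus. Universality of multiplicative infinite loop space machines. \emph{Algebr. Geom. Topol.} 15, 2015.

\bibitem{HS} F. Hebestreit, W. Steimle. Stable moduli spaces of hermitian forms. With an appendix by Y. Harpaz. arXiv:2103.13911.

\bibitem{HLS} H. Heine, A. Lopez-Avila, M. Spitzweck. Infinity categories with duality and hermitian multiplicative infinite loop space machines. arXiv:1610.10162.

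\bibitem{HSV1} H. Heine, M. Spitzweck, P. Verdugo. An equivalence between two frameworks for real algebraic K-theory. arXiv:2410.07846.

\bibitem{HSV2} H. Heine, M. Spitzweck, P. Verdugo. A multiplicative universal property for real algebraic $K$-theory. arXiv:2609.26741.

\bibitem{HHR} M. Hill, M. Hopkins, D. Ravenel. On the nonexistence of elements of Kervaire invariant one. \emph{Ann. of Math.} 184, 2016.

\bibitem{Hi} K. Hilman. Parametrised noncommutative motives and cubical descent in equivariant algebraic K-theory. Preprint, 2022.

\bibitem{HR} K. Hilman, M. Ramzi. Equivariant localizing motives and multiplicative norms on algebraic K-theory. arXiv:2603.15873.

\bibitem{HTT} J. Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{HA} J. Lurie. \emph{Higher Algebra}. 2017.

\bibitem{Na} D. Nardin. \emph{Stability and distributivity over orbital $\infty$-categories}. PhD thesis, MIT, 2017.

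\bibitem{NS} D. Nardin, J. Shah. Parametrized and equivariant higher algebra. arXiv:2203.00072.

\bibitem{Sh} B. Shin. Norms and Hermitian K-Theory. arXiv:2602.03021.

\bibitem{St} N. Stewart. On tensor products with equivariant commutative operads. Preprint, 2025.

\bibitem{Ya} L. Yang. On normed $\mathbb E_\infty$-rings in genuine equivariant $C_p$-spectra. arXiv:2308.16107.

\end{thebibliography}

\end{document}
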